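\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
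\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Endotrivial modules for Lie algebras and Frobenius kernels]
{Endotrivial modules for restricted Lie algebras and Frobenius kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the endotrivial modules of every finite dimensional restricted Lie algebra over an algebraically closed field of characteristic $p\geq5$. They are the syzygies of the one-dimensional modules, unless the Lie algebra is one of certain central extensions of $\fsl_2$. We also compute the group of endotrivial modules for all Frobenius kernels of reductive groups, in every characteristic. This confirms two predictions of Carlson and Nakano.
\end{abstract}

\maketitle

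\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a finite group scheme over $k$ that is not linearly reductive. A finite dimensional $G$-module $M$ is \emph{endotrivial} when $M\otimes M^*$ is isomorphic to $k$ up to a projective summand. These modules are the invertible objects of the stable module category, and their stable isomorphism classes form an abelian group $T(G)$. This group always contains the group $X(G)$ of one-dimensional modules and the syzygies $\Omega^nk$, $n\in\Z$. We call $G$ \emph{standard} if these elements generate $T(G)$. The classification problem asks when this fails, and what else occurs.

For finite groups much is known. Dade \cite{Da} proved that abelian $p$-groups are standard. For arbitrary $p$-groups the rank of $T(G)$ was found by Alperin \cite{Al}, and the whole group by Carlson and Th\'evenaz \cite{CT1,CT2}. Grodal \cite{Gr} described the kernel of restriction to a Sylow subgroup. Carlson, Grodal, Mazza and Nakano \cite{CGMN} studied the rank for finite groups of Lie type, by asking when the elementary abelian subgroups of rank $2$ lie in a single connected component up to conjugacy.

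This paper treats the infinitesimal counterparts of these groups, whose study was begun by Carlson and Nakano \cite{CN1,CN2}. Sylow subgroups and the Green correspondence are not available for them. Our main theorem solves the classification problem for all group schemes of height one, that is, for all restricted Lie algebras, when $p\geq5$.

For a restricted Lie algebra $\g$, write $Z(\g)$ for the center, $\ft(\g)$ for the largest toral ideal, and $V(\g)=\{x\in\g\mid x^{[p]}=0\}$.

\begin{defn}[Exceptional Lie algebra]\label{def:exc}
Put $\g'=\g/\ft(\g)$. We say that $\g$ is \emph{exceptional} if either
\begin{enumerate}
\item $\g'\cong\fsl_2$, or
\item $\g'/Z(\g')\cong\fsl_2$ and $V(\g')$ is the union of two distinct planes.
\end{enumerate}
\end{defn}

The smallest example of type (2) is $\fsl_2\oplus kz$, with $z$ central, $e^{[p]}=f^{[p]}=z^{[p]}=0$ and $h^{[p]}=h+z$.

\begin{Th}\label{thm:A}
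Let $p\geq5$, and let $\g$ be a finite dimensional restricted Lie algebra that is not a torus. If $\g$ is not exceptional, then every endotrivial $\g$-module has the form
\[
\Omega^n(\chi)\oplus(\text{projective}),\qquad n\in\Z,\quad\dim\chi=1.
\]
If $\g$ is exceptional, then $T(\g)\cong X(\g)\oplus\Z\oplus\Z/2$ in type (1), and $T(\g)\cong X(\g)\oplus\Z\oplus\Z$ in type (2).
\end{Th}

For reductive groups we can allow any height and any prime.

\begin{Th}\label{thm:B}
Let $\G$ be a connected reductive group with root system $\Phi\neq\emptyset$, and let $G_r$ be its $r$th Frobenius kernel, $r\geq1$. Then $T(G_r)=X(G_r)\oplus\Z$, with the second summand generated by $\Omega k$, apart from the following cases.
\begin{enumerate}
\item If $\Phi=A_1$, $r=1$ and $p$ is odd, then $T(G_r)\cong X(G_r)\oplus\Z\oplus\Z/2$.
\item If $\Phi=A_1$ and $r\geq2$, then $T(G_r)\cong X(G_r)\oplus\Z\oplus\Z$.
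\item If $\Phi=A_2$ and $p^r=2$, then $T(G_r)\cong X(G_r)\oplus\Z\oplus\Z$.
\end{enumerate}
In each of these cases one more generator is needed. It can be taken to be $\Sym^{p^r}(k^2)$ in (1) and (2), and the natural module $k^3$ in (3).
\end{Th}

When $\G$ is semisimple and simply connected, $X(G_r)=0$. For such groups Carlson and Nakano expected that $T(G_r)\cong\Z$ once the rank is large enough \cite[Introduction]{CN1}. They also expected that every endotrivial $G_r$-module is stably isomorphic to the restriction of a $\G$-module \cite[Introduction]{CN2}. Theorem~\ref{thm:B} gives both statements; see Corollary~\ref{cor:lift}. In defining characteristic, the finite groups of types $A_2$, $B_2$ and $G_2$ over $\mathbb F_p$ have groups of endotrivial modules of rank greater than one for almost all $p$ \cite[Section~7]{CGMN}. Of these exceptions, only $A_2$ with $p=2$ persists for Frobenius kernels.

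Several special cases were known. The paper \cite{CN1} computes $T$ for the first Frobenius kernels of $\SL_2$, of parabolic subgroups and of their unipotent radicals, and it exhibits endotrivial Weyl modules for $\SL_2$ that are not syzygies. Theorem~\ref{thm:A} is due to Benson and Carlson \cite{BC} for nilpotent Lie algebras, and to Chang and Farnsteiner \cite{CF2} for supersolvable ones. The variety of two-dimensional elementary subalgebras, which here replaces the poset used in \cite{CGMN}, was introduced in \cite{CFP2}, and its connectedness was studied in \cite{CF1}.

The main difficulty lies with Lie algebras that have no solvable ideal. We prove two results that detect one-dimensional modules on proper subalgebras. The first applies when there is a grading, and it looks at the extreme degrees of a module. The second applies to a sufficiently long filtration, and it covers the algebras of Cartan type whether or not they are graded. Theorem~\ref{thm:A} depends on the classification of simple Lie algebras, through the facts listed in Theorem~\ref{thm:class}. Theorem~\ref{thm:B} does not.

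\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} recalls the background and proves some reduction lemmas. Section~\ref{sec:graded} treats graded group schemes, and Section~\ref{sec:frob} deduces Theorem~\ref{thm:B}.

Sections~\ref{sec:unip}--\ref{sec:simple} deal in turn with Lie algebras that have a unipotent ideal, that have a long filtration, and that are almost simple. Section~\ref{sec:general} combines these cases to prove Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\begin{verse}
\emph{From now on $G$ is an infinitesimal group scheme with group algebra $kG$, and $\g$ is a restricted Lie algebra. Modules and Lie algebras over $k$ are finite dimensional.}
\end{verse}

We identify $\g$ with the group scheme whose group algebra is the restricted enveloping algebra $u(\g)$. In particular, $H^*(\g,-)$ is restricted cohomology. We call $\g$ \emph{unipotent} if all its elements are $p$-nilpotent, and \emph{elementary} if its bracket and $p$-map vanish.

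We write $\simeq$ for stable isomorphism. A module is \emph{stably one-dimensional} if it is the sum of a one-dimensional module and a projective module. Since $kG$ is self-injective, a module $M$ has a nonzero projective summand as soon as some map from a projective module to $M$ is nonzero on the socle.

For a $\g$-module $M$, let $V(M)$ consist of $0$ and those $x\in V(\g)$ for which $M$ is not free over $u(kx)=k[x]/(x^p)$.

\begin{thm}\label{thm:support}
\begin{itemize}
\item[(a)] \cite{FP1,FP2} The set $V(M)$ is a closed cone, and it is zero exactly when $M$ is projective. If $M$ is indecomposable, then $\bP V(M)$ is connected. If $\dim V(\g)\geq2$, then the dimensions of the modules $\Omega^nk$ are unbounded, so that $\Omega k$ has infinite order in $T(\g)/X(\g)$.
\item[(b)] \cite{Ho,FP1} There is a natural $p$-semilinear map $\g^*\to H^2(\g,k)$, $\xi\mapsto\eta_\xi$. For $0\neq x\in V(\g)$, the restriction of $\eta_\xi$ to $kx$ is nonzero exactly when $\xi(x)\neq0$.
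\item[(c)] \cite[Theorem 4.3]{Fa} Let $p\geq5$ and $\dim V(\g)\leq1$. Then $\g$ is solvable. If $\g$ is also unipotent, then it is \emph{cyclic}, that is, spanned by the iterated $p$-th powers of one element.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(a)] \cite{Da}, \cite[Theorem 5.6]{CFP1}, \cite{CN1} If $G$ is abelian and unipotent, then $T(G)$ is generated by $\Omega k$.
\item[(b)] \cite[Theorem 5.6]{CFP1} If $M|_{kx}\simeq k$ for all nonzero $x\in V(\g)$, then the $\g$-module $M$ is endotrivial.
\item[(c)] \cite[Theorem 4.1]{CN2} Let a connected affine algebraic group act on $G$ by automorphisms. Then every endotrivial $G$-module is isomorphic to all of its twists under this action.
\end{itemize}
\end{thm}

By (a), an endotrivial module for a Lie algebra that is not a torus has dimension congruent to $\pm1$ modulo $p$.

Let $\bE(\g)$ be the projective variety of two-dimensional elementary subalgebras of $\g$. If $M$ is endotrivial and $E\in\bE(\g)$, then $M|_E\simeq\Omega^nk$ for a unique integer $n$. We call it the \emph{degree} $\deg_EM$. Note that $\dim M\equiv(-1)^n\pmod{p^2}$.

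\begin{lemma}[cf.\ \cite{BC,CF2}]\label{lem:deg}
The function $E\mapsto\deg_EM$ is locally constant on $\bE(\g)$.
\end{lemma}

\begin{proof}
After replacing $M$ by a syzygy, we may suppose that $\deg_EM=0$. Write $\dim M=1+ap^2$. Then $\deg_{E'}M=0$ exactly when the socle of $u(E')$ acts on $M$ with rank at least $a$. This is an open condition on $E'$.
\end{proof}

Let $N\trianglelefteq G$ be a normal subgroup scheme that is not linearly reductive, and let $\Lambda$ span the left integrals of $kN$. For a $G$-module $M$, put $\CE=\Lambda M\subseteq M^N$. This is a $G/N$-module, because the line $k\Lambda$ is $G$-stable. Modules of this kind play a similar role in \cite{Da,CT2}.

\begin{lemma}\label{lem:normal}
Suppose that $M|_N\simeq k$.
\begin{itemize}
\item[(a)] If $N\leq K\leq G$ and $M|_K$ is stably one-dimensional, then $\CE$ is projective over $K/N$.
\item[(b)] If $N$ is unipotent and $\CE$ is projective over $G/N$, then $M$ is stably one-dimensional.
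\item[(c)] Let $G=\g$ and $N=\n$. If $M$ is stably one-dimensional on $\n+kx$ for every $x\in\g$ with $x^{[p]}\in\n$, then $M$ is stably one-dimensional.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Lambda k=0$, and $\Lambda P=P^N$ for projective $P$. So $\CE$ has codimension one in $M^N$. If $M|_K=\chi\oplus P$ with $P$ projective, then $\CE=P^N$, which proves (a).

If $\CE$ is projective over $G/N$, then $M^N=\lambda\oplus\CE$ for a one-dimensional submodule $\lambda$. The quotient $C=M/\lambda$ is projective over $N$, and $C^N\cong\CE$. In (b), $N$ acts trivially on every simple module $S$. Hence $\Ext^1_G(S,C)\cong\Ext^1_{G/N}(S,\CE)=0$, and $C$ is projective.

In (c), $\CE$ is projective by (a) and Theorem~\ref{thm:support}(a), so $\lambda$ exists. On $\n+kx$ write $M=\chi\oplus P$. Since $P^{\n}=\CE$, the submodule $\lambda$ is a complement to $P$, and so $C\cong P$. Every element of $V(\g)$ lies in one of these subalgebras. Therefore $C$ is projective.
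\end{proof}

\begin{lemma}\label{lem:torus}
Let $\g$ not be a torus, and put $\g'=\g/\ft(\g)$. Inflation induces an isomorphism $T(\g')/X(\g')\to T(\g)/X(\g)$ that preserves the class of $\Omega k$.
\end{lemma}

\begin{proof}
Toral ideals are central, so $u(\g')$ is a direct factor of the algebra $u(\g)$. The map is therefore defined and injective, and it preserves $\Omega k$. On an indecomposable endotrivial $\g$-module $M$, the torus $\ft(\g)$ acts by a character $\lambda$. It acts on the top exterior power of $M$ by $\pm\lambda$. So $M$ is inflated from $\g'$ after tensoring with a one-dimensional module.
\end{proof}

The algebra $\g/\ft(\g)$ has no nonzero toral ideal. We shall also use that \emph{a minimal nonzero solvable $p$-ideal $\fa$ is toral or elementary}. Indeed, $\fa$ is the $p$-closure of an abelian ideal, so it is abelian. Then $\fa^{[p]}$ is a central $p$-ideal, which must be $\fa$ or $0$.

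\section{When $G$ is graded}\label{sec:graded}

In this section $\G_m$ acts on $G$ by automorphisms, so that $kG$ is $\Z$-graded. We assume that $G$ has $\G_m$-stable subgroups $U^+\neq1$, $U^-\neq1$ and $L$ with the following properties:
\begin{itemize}
\item $L$ normalizes $U^\pm$, and multiplication $kU^\mp\otimes kL\otimes kU^\pm\to kG$ is bijective;
\item $kL$ lies in degree $0$, and the augmentation ideals of $kU^+$ and $kU^-$ lie in positive and negative degrees respectively.
\end{itemize}
Put $P^\pm=LU^\pm$. An example is a graded restricted Lie algebra with nonzero positive and negative parts. Recall from \cite{GG} that a graded module is a direct sum of graded modules that are indecomposable as ungraded modules. Moreover, the grading of an indecomposable module is unique up to isomorphism and shift.

\begin{prop}\label{prop:extreme}
Let $M\neq0$ be a graded $G$-module with no nonzero projective summand. Let $M|_{P^\pm}=X^\pm\oplus F^\pm$ be graded decompositions with $F^\pm$ projective. Then the highest and the lowest degree of $M$ both occur in $X^+\oplus X^-$.
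\end{prop}

\begin{proof}
Suppose that the highest degree $b$ does not occur, so that $M_b\subseteq F^+\cap F^-$. Then $M_b$ is a $P^+$-submodule of $F^+$. Hence the map
\[
\phi:kG\otimes_{kP^+}M_b\longrightarrow M
\]
factors through the projective module $kG\otimes_{kP^+}F^+$.

As a $U^-$-module, the source of $\phi$ is $kU^-\otimes M_b$. Its socle is $\Lambda\otimes M_b$, where $\Lambda$ spans the socle of $kU^-$. The kernel of $\Lambda$ on the free $U^-$-module $F^-$ is the radical, which lies in degrees less than $b$. So $\Lambda$ is injective on $M_b$, and $\phi$ is injective. It follows that $M$ has a nonzero projective summand, a contradiction. The lowest degree is treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:gradable}
Every indecomposable endotrivial $G$-module $M$ admits a grading.
\end{lemma}

\begin{proof}
Let $\rho$ be the representation of $kG$ on $M$. Consider the algebraic group of pairs $(g,t)\in\operatorname{GL}(M)\times k^\times$ such that $g\rho(a)g^{-1}=\rho(t\cdot a)$ for all $a\in kG$. By Theorem~\ref{thm:known}(c), it maps onto $k^\times$. So it has a cocharacter whose second component is $t\mapsto t^m$ for some $m>0$. This grades $M$ in such a way that $(kG)_i$ raises degrees by $mi$. As $M$ is indecomposable, all its degrees are congruent modulo $m$. Shift the degrees and divide by $m$.
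\end{proof}

Suppose that a graded module $M$ is stably one-dimensional on $P^+$ and on $P^-$. We write $c^+$ and $c^-$ for the degrees of the two one-dimensional summands.

\begin{cor}\label{cor:graded}
\begin{itemize}
\item[(a)] If such a module $M$ is indecomposable and $c^+=c^-$, then $\dim M=1$.
\item[(b)] Let $\g=\bigoplus\g_i$ be a graded restricted Lie algebra with nonzero positive and negative parts. If $\g_{\geq0}$ and $\g_{\leq0}$ are standard and $\dim V(\g_0)\geq2$, then $\g$ is standard.
\end{itemize}
\end{cor}

\begin{proof}
In (a), $M$ lies in a single degree by Proposition~\ref{prop:extreme}. So $U^+$ acts trivially and $F^+=0$.

For (b), let $M$ be endotrivial, with $M|_{P^\pm}\simeq\Omega^{n^\pm}\chi^\pm$. Restriction to $\g_0$ shows that $n^+=n^-$. We may thus assume that both are $0$, and that $M$ is indecomposable and graded. The only homogeneous component of $M$ that is not projective over $\g_0$ has degree $c^+$, and likewise $c^-$. So (a) applies.
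\end{proof}

\section{When $G$ is a Frobenius kernel of a reductive group}\label{sec:frob}

The aim of this section is to prove Theorem~\ref{thm:B}. Put $G=G_r$ and $q=p^r$. Fix a maximal torus $\bT$ and a positive system $\Phi^+$. Let $L$, $U_\alpha$ and $U^\pm$ be the $r$th Frobenius kernels of $\bT$, of the root subgroups, and of the two maximal unipotent subgroups. We grade $kG$ by the height of roots, so that Section~\ref{sec:graded} applies.

Let $M$ be an endotrivial module with $M|_{U^+}\simeq k$. By Theorem~\ref{thm:known}(c), $M$ is stably trivial on every conjugate of $U^+$. Since $L$ is linearly reductive, Lemma~\ref{lem:normal}(b) shows that $M$ is stably one-dimensional on $P^+$ and on $P^-$.

In the next two lemmas $\Phi$ has rank at least $2$. Let $\gamma$ be the highest root of one of its components, so that $U_\gamma$ is central in $U^+$. For $M$ endotrivial and $\alpha\in\Phi^+\setminus\{\gamma\}$, Theorem~\ref{thm:known}(a) gives a unique integer $n_\alpha$ with $M|_{U_\gamma\times U_\alpha}\simeq\Omega^{n_\alpha}k$.

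\begin{lemma}\label{lem:zero}
If all $n_\alpha$ vanish, then $M$ is stably one-dimensional.
\end{lemma}

\begin{proof}
Form the $U^+/U_\gamma$-module $\CE$ of Lemma~\ref{lem:normal}. It is projective on each root subgroup, and it is isomorphic to its twists by $\bT$. We claim that it is projective, as in the criterion of \cite{CPS}.

By \cite[Sections 6 and 7]{SFB}, the support of $\CE$ is a closed subset of the variety of homomorphisms $\phi:\G_{a(r)}\to U^+/U_\gamma$. It is stable under rescaling the source, it is compatible with restriction to subgroups, and it is zero exactly when $\CE$ is projective. Write
\[
\phi(t)=\prod_\alpha x_\alpha\Bigl(\sum_{0<i<q}c_{\alpha,i}t^i\Bigr),
\]
with the roots in a fixed order. The torus $\bT\times\G_m$ preserves the support and scales $c_{\alpha,i}$ by the character $(\alpha,i)$. These characters are pairwise nonproportional and lie in an open half space. So the closure of any nonzero orbit contains a point with exactly one nonzero coordinate. Such a point factors through a root subgroup, and hence is not in the support. This proves the claim.

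By Lemma~\ref{lem:normal}(b), $M|_{U^+}\simeq k$. Take $M$ indecomposable and graded. The trivial summand of $M|_{U_\alpha}$ has degree $c^+$ for $\alpha>0$, and degree $c^-$ for $\alpha<0$. If $\alpha\neq\beta$ are simple roots, then $U_{-\alpha}$ and $U_\beta$ lie in the graded subgroup $s_\alpha U^+s_\alpha^{-1}$, on which $M$ is stably trivial. Hence $c^+=c^-$, and Corollary~\ref{cor:graded}(a) applies.
\end{proof}

\begin{lemma}\label{lem:equal}
The integers $n_\alpha$ are all equal, unless $\Phi=A_2$ and $q=2$.
\end{lemma}

\begin{proof}
For $r\geq2$, restrict to $U_\gamma$, where $\Omega k$ has infinite order.

Let $r=1$, and let $e_\alpha$ denote the root vectors. Suppose that $[e_\alpha,e_\beta]=0$, or that $p$ is odd and $[e_\alpha,e_\beta]\in ke_\gamma$. Then all the subalgebras $\langle e_\gamma,ae_\alpha+be_\beta\rangle$ are elementary, so $n_\alpha=n_\beta$ by Lemma~\ref{lem:deg}. If $\Phi$ is reducible, we conclude by taking for $\beta$ the highest root of another component.

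If $\Phi$ is irreducible, choose a simple root $\alpha_0$ such that $\beta=\gamma-\alpha_0$ is a root. For a positive root $\alpha\neq\alpha_0$, the sum $\alpha+\beta$ is not a root, by its height. So $n_\alpha=n_\beta$ for $\alpha\neq\alpha_0,\gamma$. Also $n_{\alpha_0}=n_\beta$ when $p$ is odd. The same holds when $p=2$ and $\Phi=B_2$, where $[e_{\alpha_0},e_\beta]=\pm2e_\gamma=0$.

In the remaining cases $\Phi$ is $G_2$ or has rank at least $3$. Let $\alpha_1$ be a simple root adjacent to $\alpha_0$, and put $\alpha=s_{\alpha_0}(\alpha_1)$. Then $\alpha$ is a positive root other than $\gamma$ and $\alpha_0$, and $\alpha+\alpha_0$ is not a root. Hence $n_{\alpha_0}=n_\alpha=n_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The two lemmas settle all cases except $\Phi=A_1$, and $\Phi=A_2$ with $q=2$.

\smallskip\noindent
\textbf{Type $A_2$ with $q=2$.} Here $G$ is the product of $\fsl_3$ and a torus. By Lemma~\ref{lem:zero}, the two integers $n_\alpha$ embed $T(G)/X(G)$ in $\Z^2$. They have the same parity, since $\dim M\equiv(-1)^{n_\alpha}\pmod4$. The natural module is endotrivial, because its trace zero endomorphisms form the Steinberg module. It has degrees $(1,-1)$, while $\Omega k$ has degrees $(1,1)$. These generate the lattice of pairs of equal parity.

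\smallskip\noindent
\textbf{Type $A_1$.} Let $K$ be the kernel of $T(G)\to T(U^+)$. By Theorem~\ref{thm:known}(a), $T(G)$ is generated by $K$ and $\Omega k$. The function $\delta=c^+-c^-$ is a homomorphism $K\to\Z$, whose kernel is $X(G)$ by Corollary~\ref{cor:graded}(a). At a primitive complex $q$th root of unity $\omega$, the graded dimension of a module in $K$ equals both $\omega^{c^+}$ and $\omega^{c^-}$. So $\delta$ takes values in $q\Z$.

Let $H$ be the space of forms of degree $q$ in $x$ and $y$. For $p$ odd it is a $G$-module, since $G$ is the product of $(\SL_2)_r$ and a diagonalizable group. For $p=2$ we twist by $\det^{-q/2}$ and inflate from $\PGL_2$. Give $x^iy^{q-i}$ degree $i$. On $U^+$, the module $H$ is the sum of $ky^q$ and the free module $x\Sym^{q-1}(k^2)$. The same holds on $U^-$ with $x$ and $y$ exchanged. By Proposition~\ref{prop:extreme}, the trace zero part of $H\otimes H^*$ is projective. Thus $H\in K$ and $\delta(H)=-q$, so $K=X(G)\oplus\Z H$.

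If $r\geq2$, then $T(U^+)\cong\Z$, which gives (2). If $r=1$ and $p$ is odd, then $T(U^+)\cong\Z/2$ and $\delta(\Omega^2k)=2p$. So $T(G)/X(G)\cong\Z\oplus\Z/2$, with $\Omega H$ of order two. The extension splits by inflation from $\fsl_2$, which gives (1). If $q=2$, then $\Omega k\in K$ and $\delta(\Omega k)=2$, so $T(G)=X(G)\oplus\Z\,\Omega k$.
\end{proof}

\begin{cor}\label{cor:lift}
If $\G$ is semisimple and simply connected, then every endotrivial $G_r$-module is stably isomorphic to the restriction of a rational $\G$-module.
\end{cor}

\begin{proof}
The classes with this property form a subgroup. It contains $\Omega k$ by \cite[Section 5]{CN2}, and the other generators in Theorem~\ref{thm:B} are $\G$-modules.
\end{proof}

\section{When $\g$ has a unipotent ideal}\label{sec:unip}

In this section $p$ is odd. Our aim is the following theorem and its consequences.

\begin{thm}\label{thm:unip}
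Let $\n\neq0$ be a unipotent $p$-ideal of $\g$.
\begin{itemize}
\item[(a)] Let $M$ be endotrivial, with $\dim M\equiv1\pmod p$ and $\deg_EM=0$ for all $E\in\bE(\g)$. Then $M$ is stably one-dimensional. In particular, $\g$ is standard if every endotrivial module has constant degree.
\item[(b)] If $\dim\n=1$, and $\g/\n$ is standard or a torus, then $\g$ is standard.
\end{itemize}
\end{thm}

Part (b) uses a construction of Carlson and Th\'evenaz \cite{CT1,Ca}. Let $\chi$ be one-dimensional. Regard a class $\zeta\in H^2(\g,\chi)$ as a stable map $\Omega^2k\to\chi$, and let $C$ be its cone. Then $Y_\zeta=\bP V(C)$ is the set of lines in $V(\g)$ on which $\zeta$ restricts to zero.

Suppose that $Y_\zeta$ is the disjoint union of nonempty closed sets $Y_1$ and $Y_2$. By Theorem~\ref{thm:support}(a), $C\simeq C_1\oplus C_2$ with $\bP V(C_i)=Y_i$. Let $M_\zeta$ be the fiber of $\chi\to C_1$. The octahedral axiom gives maps
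\begin{equation}\label{eq:split}
\Omega^2k\xrightarrow{\ a\ }M_\zeta\xrightarrow{\ b\ }\chi
\end{equation}
with cones $C_2$ and $C_1$ respectively. On every line of $V(\g)$, one of $a$ and $b$ is a stable isomorphism. So $M_\zeta$ is endotrivial by Theorem~\ref{thm:known}(b), and its dimension is congruent to $1$ modulo $p$.

\begin{lemma}\label{lem:connected}
If $\g$ is standard, then every $Y_\zeta$ is connected or empty.
\end{lemma}

\begin{proof}
Otherwise form $M_\zeta$. Then $M_\zeta\simeq\Omega^j\lambda$ with $\dim\lambda=1$, and $j$ is even because $p$ is odd. Choose lines $y_i\in Y_i$, and a form $\xi\in\g^*$ that vanishes on neither.

If $j\leq0$, compose $b$ with $\eta_\xi^{-j/2}$. This gives a map $\lambda\to\chi$ that is a stable isomorphism on $y_2$ but not on $y_1$. If $j\geq2$, compose $a$ with $\eta_\xi^{(j-2)/2}$ and apply $\Omega^{-2}$. This gives a map $k\to\lambda$ that is a stable isomorphism on $y_1$ but not on $y_2$. Both are impossible, since a map between one-dimensional modules is zero or invertible.
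\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unip}]
(a) The subalgebras $\n+kx$ in Lemma~\ref{lem:normal}(c) are unipotent, so we may assume that $\g$ is unipotent. Choose a central element $z\neq0$ with $z^{[p]}=0$, and apply the same lemma to $kz$. This reduces us to $\g=kz+kx$ with $x^{[p]}\in kz$. If $\g$ is elementary of dimension two, then $M\simeq k$ by hypothesis. Otherwise $\g$ is cyclic. Then $T(\g)=\{k,\Omega k\}$, and the dimension of $M$ rules out $\Omega k$.

(b) Write $\n=kz$. Every $E\in\bE(\g)$ centralizes $z$, so $E+kz$ is elementary. By Theorem~\ref{thm:known}(a), it is therefore enough to compare the degrees on those $E$ that contain $z$.

The extension $\g$ of $\g/\n$ has a class $\zeta\in H^2(\g/\n,\n)$ \cite{Ho}. This class vanishes on a line of $V(\g/\n)$ exactly when the preimage of that line is elementary. So the subalgebras $E$ containing $z$ form the variety $Y_\zeta$. It is connected or empty by Lemma~\ref{lem:connected}. Now apply Lemma~\ref{lem:deg} and part (a).
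\end{proof}

\begin{cor}\label{cor:solvable}
\begin{itemize}
\item[(a)] Every solvable $\g$ that is not a torus is standard.
\item[(b)] Suppose that $\g$ has a nonzero unipotent $p$-ideal, and a solvable $p$-ideal $\fr$ with $\dim V(\fr)\geq2$. Then $\g$ is standard.
\end{itemize}
\end{cor}

\begin{proof}
(a) We use induction on $\dim\g$. By Lemma~\ref{lem:torus} we may assume that $\ft(\g)=0$, so a minimal $p$-ideal $\fa$ is elementary. If $\dim\fa=1$, apply Theorem~\ref{thm:unip}(b).

If $\dim\fa\geq2$, then $\g$ is not unipotent. For $E\in\bE(\g)$, the unipotent subalgebra $\fa+E$ is thus proper, and hence standard. It follows that $\deg_EM$ is the unique integer $n$ with $M|_{\fa}\simeq\Omega^nk$. So the degree is constant, and Theorem~\ref{thm:unip}(a) applies.

(b) Each $\fr+E$ is standard by (a). Hence $\deg_EM$ is determined by $M|_{\fr}$ in the same way.
\end{proof}

We now turn to the exceptional algebras. For $p\geq5$, all derivations of $\fsl_2$ are inner, and all its central extensions split as extensions of Lie algebras.

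\begin{lemma}\label{lem:exc}
Let $p\geq5$, and let $\g$ be exceptional. Then $\g/Z(\g)\cong\fsl_2$, and $T(\g)$ is as stated in Theorem~\ref{thm:A}.
\end{lemma}

\begin{proof}
In type (1), use Theorem~\ref{thm:B} and Lemma~\ref{lem:torus}; the inflation of $T(\fsl_2)$ is a complement to $X(\g)$.

In type (2), put $\g'=\g/\ft(\g)$ and $V(\g')=E_1\cup E_2$. The center $Z(\g')$ is unipotent and nonzero. Translation by $V(Z(\g'))$ preserves $V(\g')$, hence each $E_i$. So $V(Z(\g'))=E_1\cap E_2$ is a line $kz$, and $\bE(\g')=\{E_1,E_2\}$. In particular $Z(\g')$ is cyclic, so its preimage in $\g$ is abelian. The quotient $\fsl_2$ acts nilpotently on this preimage, which is therefore central.

By Theorem~\ref{thm:unip}(a), the two degrees embed $T(\g')/X(\g')$ in the lattice of pairs of integers of equal parity. Take $\zeta=\eta_\xi$ with $\xi(z)\neq0$. Then $Y_\zeta$ consists of one point $Y_i$ on each $\bP E_i$. By \eqref{eq:split}, $M_\zeta$ has degrees $(2,0)$. Together with $\Omega k$ it generates the lattice. Lemma~\ref{lem:torus} finishes the proof.
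\end{proof}

\begin{prop}\label{prop:overexc}
Let $p\geq5$ and $\ft(\g)=0$. Let $kz\neq0$ be a unipotent $p$-ideal such that $\g/kz$ is exceptional. Then $\g$ is standard or exceptional.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:exc}, $\g/kz$ is the direct sum of its center and an ideal $\fsl_2$. The preimage of this ideal has derived algebra $\fs\cong\fsl_2$, which is an ideal of $\g$. So $\g=\fs\oplus\fr$, where $\fr=C_\g(\fs)$ is a $p$-ideal with $[\fr,\fr]\subseteq kz\subseteq\fr$. By Corollary~\ref{cor:solvable}(b), we may assume that $\dim V(\fr)=1$. Then $V(\fr)=kz$, since $\bP V(\fr)$ is connected.

On $\fs$, the $p$-map of $\g$ differs from that of $\fsl_2$ by a semilinear map $\psi:\fs\to Z(\g)$. If $z$ is not central, then $Z(\g)=0$ and $\psi=0$. In that case $\bE(\g)$ is the conic $\bP V(\fsl_2)$, and $\g$ is standard by Theorem~\ref{thm:unip}(a).

If $z$ is central, then $\fr$ is nilpotent. Its semisimple elements are central in $\g$, so $\fr$ is unipotent. By Theorem~\ref{thm:support}(c) it is cyclic, and hence equal to $Z(\g)$. An element $x\in V(\fsl_2)$ lifts to $V(\g)$ exactly when $\psi(x)$ lies in the hyperplane $\fr^{[p]}$ of $\fr$, and the lift is unique modulo $kz$. Every member of $\bE(\g)$ contains $z$. So $\bE(\g)$ is the conic, or its intersection with a line. If $\bE(\g)$ is connected, then $\g$ is standard. Otherwise it has two points, and $\g$ is exceptional of type (2).
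\end{proof}

\section{When $\g$ has a long filtration}\label{sec:filtered}

In this section $p$ is odd, and $\g$ has a filtration by subspaces
\[
\g=\g_{(-1)}\supsetneq\g_{(0)}\supseteq\dots\supseteq\g_{(s)}\supsetneq\g_{(s+1)}=0
\]
with $[\g_{(i)},\g_{(j)}]\subseteq\g_{(i+j)}$ and $\g_{(i)}^{[p]}\subseteq\g_{(pi)}$. Here $\g_{(i)}=\g$ for all $i<0$. Put
\[
\h=\g_{(0)},\qquad N=\dim\g/\h,\qquad D=(p-1)\sum_{i\geq1}\dim\g_{(i)}.
\]

\begin{thm}\label{thm:filtered}
Assume that
\begin{itemize}
\item[(i)] $Z(\g)=0$, $s\geq3$ and $\dim\g_{(s-1)}\geq2$;
\item[(ii)] the centralizer of $\g_{(s)}$ in $\g$ is contained in $\h$;
\item[(iii)] $D\geq2p(s+1+N)$.
\end{itemize}
Then $\g$ is standard.
\end{thm}

The idea is as follows. Suppose that an endotrivial module were the sum of a one-dimensional module and a module that is projective over $\h$. The support of the second summand would avoid $\h$, and by (ii) this is incompatible with its invariance under automorphisms. We do not have this summand, but condition (iii) lets us construct what would be its cohomology.

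We work with Rees modules over $R=k[t]$. Filtrations of modules are decreasing, finite and compatible with that of $\g$. For a filtered space $X$, put
\[
\widetilde X=\bigoplus_wX_{(w)}t^{-w},\qquad\overline X=\widetilde X/t\widetilde X=\gr X.
\]
We call the grading by $w$ the \emph{weight}, so $t$ has weight $-1$. Then $\widetilde\g$ is a graded restricted Lie algebra over $R$, free of finite rank. Its reduction $\overline\g$ contains the elementary subalgebra $\fa=\overline\g_{-1}$ of dimension $N$.

Let $K$ be a bounded complex of graded $u(\widetilde\g)$-modules that are free of finite rank over $R$, and put $\overline K=K/tK$. Write $H^n(K)=\Ext^n_{u(\widetilde\g)}(R,K)$. This is a finitely generated graded $R$-module. So its components $H^n(K)_w$ are finite dimensional, and they vanish for $w\gg0$. For a filtered module $X$ we have $H^0(\widetilde X)_w=X^{\g}\cap X_{(w)}$. There are exact sequences
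\begin{equation}\label{eq:t}
H^{n-1}(\overline\g,\overline K)_w\to H^n(K)_{w+1}\xrightarrow{\ t\ }H^n(K)_w\to H^n(\overline\g,\overline K)_w.
\end{equation}

The map of Theorem~\ref{thm:support}(b) is defined over $R$ in the usual way. If $I$ is the kernel of $U(\widetilde\g)\to u(\widetilde\g)$, one pushes out the square zero extension $U(\widetilde\g)/I^2$ along the map $I/I^2\to R$ given by $x^p-x^{[p]}\mapsto\xi(x)^p$. The resulting map $\widetilde\g^*\to H^2(R)$ is natural and $p$-semilinear, multiplies weights by $p$, and commutes with reduction modulo $t$.

For $\xi\in\g^*$, the form $t^s\xi$ lies in $\widetilde\g^*$ and gives a class $\theta_\xi\in H^2(R)_{-ps}$. If $\xi(\h)=0$, then $t^{-1}\xi$ also lies in $\widetilde\g^*$ and gives a class $\zeta_\xi\in H^2(R)_p$. These satisfy
\begin{equation}\label{eq:theta}
\theta_\xi=t^e\zeta_\xi,\qquad\text{where }e=p(s+1).
\end{equation}
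Let $\zeta_1,\dots,\zeta_N$ correspond to a basis of $(\g/\h)^*$. Their images in the cohomology of $\fa$ are polynomial generators:
\begin{equation}\label{eq:Ha}
H^*(\fa,k)=\Lambda(\fa^*)\otimes k[\zeta_1,\dots,\zeta_N].
\end{equation}
Here $\fa^*$ has degree $1$ and weight $1$.

\begin{proof}[Proof of Theorem~\ref{thm:filtered}]
By (i), $\g_{(s-1)}$ is an elementary ideal of $\h$ of dimension at least $2$. So $\h$ is standard by Corollary~\ref{cor:solvable}(b). It is thus enough to consider an indecomposable endotrivial module $M$ with $M|_{\h}=\chi\oplus F$, where $\dim\chi=1$ and $F$ is projective. We assume that $F\neq0$ and derive a contradiction.

\smallskip\noindent
\textsc{Step 1: Filtrations.} Give $A=u(\g)$ the filtration induced from $\g$. Then $\gr A=u(\overline\g)$, and $A=A_{(-d)}$ with $d=N(p-1)$. Put $M_{(w)}=A_{(w)}M$. Writing PBW monomials with their factors from $\h$ on the left, we find that $M_{(0)}=M$, and that $M_{(w)}=u(\h)_{(w)}F$ for $w>0$.

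The line $\chi$ in weight $0$ is a $\overline\g$-submodule of $\overline M$. Put $Z=\overline M/\chi$. Since $F$ is projective, $Z$ is free over $u(\overline\g_{>0})$ on its component $Z_0$. In particular $M_{(D)}\neq0$, because $D$ is the top weight of $u(\overline\g_{>0})$. The component $Z_0$ is projective over $\overline\g_0$ and is killed by $\fa$. So $Z$ is induced from the $\overline\g_{\leq0}$-module $Z_0$, and it is a summand of a sum of copies of $u(\overline\g)\otimes_{u(\fa)}k$.

Since $\fa$ is unipotent, the last module is isomorphic to the module coinduced from $k$ up to a shift of weights \cite[I.8.17]{Ja}. The two modules have weights ranging over $[0,D]$ and $[-D,0]$, so the shift is $D$.

Let $Q=A\otimes_{u(\g_{(1)})}k$, and let $Q_{(w)}$ be the image of $A_{(w-d)}$. The weights of $Q$ lie in $[0,d]$, because $A_{(1)}\subseteq A\g_{(1)}$. Give $\soc Q$ and $W=(Q/\soc Q)^*$ the induced filtrations. The weights of $W$ lie in $[-d,0]$.

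Let $C_j$ be the cone of $\zeta_j$, viewed as a map from a shift of $R$ to $R$ in the derived category of graded $u(\widetilde\g)$-modules. For $0\leq i\leq N$, put
\[
K_i=\widetilde W\otimes_R\widetilde M\otimes_RC_1\otimes_R\dots\otimes_RC_i.
\]
There are exact sequences
\begin{multline}\label{eq:koszul}
H^{n-2}(K_{i-1})_{w-p}\xrightarrow{\zeta_i}H^n(K_{i-1})_w\to H^n(K_i)_w\\
\to H^{n-1}(K_{i-1})_{w-p}\xrightarrow{\zeta_i}H^{n+1}(K_{i-1})_w.
\end{multline}

\smallskip\noindent
\textsc{Step 2: A gap in the weights.} Call $\ell=w-pn/2$ the \emph{level} of the bidegree $(n,w)$. In \eqref{eq:koszul}, the first three terms have level $\ell$ and the last two have level $\ell-p/2$. We claim that
\begin{align}
H^n(\overline\g,\overline K_i)_w&=0&&\text{if }\ ip/2<\ell\leq D-3pN/2,\label{eq:gap}\\
H^n(\overline\g,\overline K_N)_w&=0&&\text{if }\ Np/2<\ell\ \text{ and }\ n>N.\label{eq:top}
\end{align}
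It suffices to prove this with $\overline M$ replaced by $\chi$, and with $\overline M$ replaced by $Z$.

By the May spectral sequence \cite[I.9]{Ja}, the weights of $H^n(\overline\g,\overline W\otimes\chi)$ occur among those of
\[
\Sym^a(\overline\g^{\,*(1)})\otimes\Lambda^b(\overline\g^{\,*})\otimes\overline W,\qquad2a+b=n.
\]
These are at most $pa+b$, so the levels are at most $0$. Each factor $\overline C_j$ raises this bound by $p/2$, as in \eqref{eq:koszul}. Thus $\chi$ contributes only in levels at most $ip/2$.

By Step 1 and Shapiro's lemma, the contribution of $Z$ is a summand of a sum of copies of
\[
H^n(\fa,\overline W\otimes\overline C_1\otimes\dots\otimes\overline C_i)_{w-D}.
\]
As an $\fa$-module, $\overline W$ is filtered by trivial modules of weight at least $-d$. By \eqref{eq:Ha}, the cohomology of $\fa$ with coefficients in $\overline C_1\otimes\dots\otimes\overline C_i$ is $\Lambda(\fa^*)\otimes k[\zeta_{i+1},\dots,\zeta_N]$. Its levels are at least $-N(p/2-1)$. So $Z$ contributes only in levels at least $D-3pN/2+2N$. For $i=N$ it contributes only in degrees $n\leq N$. This proves the claim.

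\smallskip\noindent
\textsc{Step 3: Cohomology in the gap.} Put $\ell_0=D-3pN/2-p/2+1$, and let $J_i$ be the interval $(ip/2,\ell_0]$. By (iii),
\[
\ell_0\geq2e+1+p(N-1)/2.
\]
So $J_0$ has length at least $2e+1$, and every $J_i$ has length greater than $p/2+1$.

By \eqref{eq:t} and \eqref{eq:gap}, the map $t:H^n(K_i)_{w+1}\to H^n(K_i)_w$ is bijective whenever both levels lie in $J_i$. Let $\CH^n_i$ denote the common value of $H^n(K_i)_w$ for levels in $J_i$. It is finite dimensional, and it is zero for $n<0$. The classes $\zeta_j$ preserve the level, so $\CH^*_i$ is a graded module over $k[\zeta]=k[\zeta_1,\dots,\zeta_N]$. Taking $\ell\in(\ell_0-1,\ell_0]$ in \eqref{eq:koszul}, we obtain exact sequences
\begin{equation}\label{eq:H}
\CH^{n-2}_{i-1}\xrightarrow{\zeta_i}\CH^n_{i-1}\to\CH^n_i\to\CH^{n-1}_{i-1}\xrightarrow{\zeta_i}\CH^{n+1}_{i-1}.
\end{equation}

Let $n>N$. By \eqref{eq:t} and \eqref{eq:top}, multiplication by $t$ maps onto $H^n(K_N)_w$ at every level above $Np/2$. These groups vanish for $w\gg0$, so $\CH^n_N=0$. Thus $\CH^*_N$ is finite dimensional. By \eqref{eq:H}, $\CH^*_{i-1}/\zeta_i\CH^*_{i-1}$ embeds in $\CH^*_i$. Descending induction and the graded Nakayama lemma show that $\CH^*_0$ is finitely generated over $k[\zeta]$.

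\smallskip\noindent
\textsc{Step 4: Vanishing.} Multiplication by $\theta_\xi$ lowers the level by $e$. Since $J_0$ has length at least $2e+1$, it defines an operator $\CH^n_0\to\CH^{n+2}_0$, and these operators commute. So $\CH^*_0$ is a graded module over $\Sym(\g^{*(1)})$. By \eqref{eq:theta}, this extends the action of $k[\zeta]$. By Step 3, its support is a closed cone $Y$ that contains no nonzero point of $\h$. Here we identify $\g^{(1)}$ with $\g$ as a topological space.

For $c,c'\in\g_{(s)}$ we have $\ad c\,\ad c'=0$ and $[[c,\g],[c,\g]]=0$, because $s\geq3$. So the maps $1+\ad c$ form a connected unipotent group $\mathbb A$ of automorphisms of $\g$. They preserve the filtration, and they preserve the $p$-map because $Z(\g)=0$.

Each $\alpha\in\mathbb A$ induces an $\alpha$-semilinear filtered automorphism of $Q$, and hence of $W$. By Theorem~\ref{thm:known}(c), $M$ also has an $\alpha$-semilinear automorphism, and this necessarily preserves each $A_{(w)}M$. By transport of structure, $Y$ is stable under $\mathbb A$.

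If $Y$ had a nonzero point, then $\mathbb A$ would fix a line in $Y$ by Borel's fixed point theorem. This line would centralize $\g_{(s)}$, and so lie in $\h$ by (ii). Hence $Y$ has no nonzero point, and $\CH^*_0$ is finite dimensional.

If $\CH^*_0$ has top degree $m$, then \eqref{eq:H} shows inductively that $\CH^*_i$ has top degree $m+i$. Since $\CH^n_N=0$ for $n>N$, we get $m\leq0$. In particular,
\begin{equation}\label{eq:vanish}
H^1(K_0)_p=\CH^1_0=0.
\end{equation}

\smallskip\noindent
\textsc{Step 5: A projective summand.} The nonzero submodule $AM_{(D)}$ lies in $M_{(D-d)}$. Choose a simple submodule $S$ of it. Since $\g_{(1)}$ is unipotent, $Q$ is also coinduced from the trivial module, and $\Hom_{\g_{(1)}}(S,k)\neq0$. So $S$ is a summand of $\soc Q$. We obtain a nonzero homomorphism $f:\soc Q\to M$ that raises the filtration by at least $D-2d\geq p$.

The sequence
\[
0\to W\otimes M\to Q^*\otimes M\to(\soc Q)^*\otimes M\to0
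\]
remains exact on passing to Rees modules. By \eqref{eq:vanish}, $f$ extends to a homomorphism $f':Q\to M$ with image in $M_{(p)}\subseteq F$. This homomorphism is induced from a $\g_{(1)}$-map $k\to F$. So it factors through the projective module $A\otimes_{u(\g_{(1)})}F$. As $f'$ is nonzero on $\soc Q$, the module $M$ has a nonzero projective summand. This is the desired contradiction.
\end{proof}

\section{When $\g$ is almost simple}\label{sec:simple}

From now on $p\geq5$. The goal of this section is the following.

\begin{thm}\label{thm:almost}
Let $S$ be a simple Lie algebra, and let $\g$ be a restricted subalgebra of $\Der S$ that contains $S$. Then $\g$ is standard, unless $\g\cong\fsl_2$.
\end{thm}

We use the classification of simple Lie algebras, due to Block, Wilson, Strade and Premet \cite{PS}, together with the following known properties. See \cite[Chapter V]{Se} for (a), and \cite[Sections 4.2, 4.3 and 7.1]{St} for (b) and (c).

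\begin{thm}\label{thm:class}
Every simple Lie algebra $S$ is of one of the following kinds.
\begin{itemize}
\item[(a)] \emph{Classical.} $S$ is the quotient of the Lie algebra of a simple, simply connected group by its center, which is toral. The algebra $\Der S$ is the Lie algebra of the adjoint group, and $\dim\Der S/S\leq1$.
\item[(b)] \emph{Melikian.} $S$ is $\Z$-graded, $S_0\cong\mathfrak{gl}_2$, and $S_{>0}$ and $S_{<0}$ are nonabelian. The algebra $\Der S$ is the $p$-closure of $S$.
\item[(c)] \emph{Cartan type.} $S$ has a filtration such that $\gr S$ contains a graded simple algebra $X=X(m;\underline n)^{(2)}$ of type $W$, $S$, $H$ or $K$ as an ideal with zero centralizer and solvable quotient. Put $\nu=n_1+\dots+n_m$. Then $\dim X\geq p^\nu-2$, and the part of $\Der X$ of negative degree has dimension $\nu$. If $\nu=1$, then $S$ is the Witt algebra $\Der k[x]/(x^p)$.
\end{itemize}
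\end{thm}

The filtration of the Witt algebra is too short for Theorem~\ref{thm:filtered} when $p$ is small, so we treat it first.

\begin{lemma}\label{lem:witt}
The Witt algebra is standard.
\end{lemma}

\begin{proof}
Grade $\g$ so that $x^{i+1}\partial$ has degree $i$. The subalgebra $P^+=\g_{\geq0}$ is solvable, hence standard. It is thus enough to consider an indecomposable graded endotrivial module $M$ that is stably one-dimensional on $P^+$. Then $\dim M\equiv1\pmod p$, so $M$ is stably trivial on every line of $V(\g)$. By Lemma~\ref{lem:normal}(b), it is stably one-dimensional on $P^-=\g_{\leq0}$.

By Proposition~\ref{prop:extreme}, $c^+$ is the lowest or the highest degree of $M$. After dualizing, we may assume that it is the lowest. The one-dimensional summand $kv$ of $M|_{P^+}$ is then killed by $\partial$, so it is a $\g$-submodule. The quotient $M/kv$ is projective over the hyperplane $P^+$. Its support is therefore a finite union of lines not contained in $P^+$. These lines are homogeneous, so $V(M/kv)\subseteq k\partial$.

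For $(a,b)\in k^2$, put $y_{a,b}=(1+2ax+3bx^2)^{-1}\partial$. This is the derivative with respect to the coordinate $x+ax^2+bx^3$, so it lies in $V(\g)$. The operators $y_{a,b}$ all have the same Jordan type on $M$. Hence the spaces $\ker y_{a,b}/y_{a,b}^{p-1}M$ form a line bundle on the affine plane. The vector $v$ defines a section of it, which vanishes exactly where $y_{a,b}\in V(M/kv)$. This section has no zero outside the origin, and so it has no zero at all. Therefore $\partial\notin V(M/kv)$, and $M/kv$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
For classical $S$, apply Theorem~\ref{thm:B} with $r=1$, together with Lemma~\ref{lem:torus}.

If $S$ is a Melikian algebra, then $\g=\Der S$ is graded. By Theorem~\ref{thm:support}(c), the varieties $V(\g_0)$, $V(\g_{>0})$ and $V(\g_{<0})$ have dimension at least $2$. So $\g_{\geq0}$ and $\g_{\leq0}$ are standard by Corollary~\ref{cor:solvable}(b), and $\g$ is standard by Corollary~\ref{cor:graded}(b).

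Let $S$ be of Cartan type. By Lemma~\ref{lem:witt}, we may assume that $\nu\geq2$. The filtration of $S$ induces one on $\Der S$. There are graded embeddings
\[
\gr\Der S\hookrightarrow\Der\gr S\hookrightarrow\Der X,
\]
the second because $X$ is the last term of the derived series of $\gr S$ and has zero centralizer. So the elements of $\g$ that preserve the filtration of $S$ form a restricted subalgebra of codimension at most $\nu$. This subalgebra does not contain $S$. Enlarge it to a restricted subalgebra $\h$ that is maximal among those not containing $S$, and put $N=\dim\g/\h\leq\nu$.

Define $\g_{(0)}=\h$ and
\[
\g_{(i+1)}=\{y\in\g_{(i)}\mid[y,\g]\subseteq\g_{(i)}\}\qquad(i\geq0).
\]
Every nonzero ideal of $\g$ contains $S$, so this chain decreases strictly to $0$. It is a filtration as in Section~\ref{sec:filtered}, and $Z(\g)=0$.

The normalizer of $\g_{(s)}$ is a restricted subalgebra containing $\h$. If it contained $S$, then $S\cap\g_{(s)}$ would be a proper ideal of $S$, and $\g_{(s)}$ would centralize $S$. This is impossible. So the normalizer is $\h$, which gives condition (ii) of Theorem~\ref{thm:filtered}.

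By construction, repeated bracketing with $\fa=\overline\g_{-1}$ embeds $\overline\g_i$ in $\Hom_k(u(\fa)_{-i-1},\fa)$. Hence
\[
s+1\leq N(p-1)\qquad\text{and}\qquad\dim\g/\g_{(i)}\leq N\binom{N+i}{i}.
\]
If $N=1$, then $\dim\g\leq p$, contrary to $\nu\geq2$. So $N\geq2$. Since $\dim\g\geq p^N-2$, we get
\begin{gather*}
\dim\g_{(3)}\geq p^N-2-N\binom{N+3}{3}>0,\\
\sum_{i=1}^3\dim\g_{(i)}\geq3(p^N-2)-N\binom{N+4}{3}+N\geq2(p+2)N.
\end{gather*}
For $N=2$, the right hand inequalities read $p^2>22$ and $3p^2-4p\geq52$, and both hold for $p\geq5$. They persist for larger $N$. Indeed, increasing $N$ by one multiplies $p^N-2$ by at least $5$, and the terms it has to exceed by at most $3$.

The first inequality gives $s\geq3$, and hence (i). The second gives
\[
D\geq2(p-1)(p+2)N\geq2p^2N\geq2p(s+1+N),
\]
which is (iii). So $\g$ is standard by Theorem~\ref{thm:filtered}.
\end{proof}

\section{Extending the results to all restricted Lie algebras}\label{sec:general}

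It remains to reduce the general case to those already treated. We use Block's theorem \cite{Bl}, \cite[Section 3.3]{St}. It states that a nonabelian minimal ideal of a Lie algebra is isomorphic to $S\otimes\mathcal O$, where $S$ is simple and $\mathcal O=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ for some $m\geq0$. Moreover,
\[
\Der(S\otimes\mathcal O)=(\Der S\otimes\mathcal O)\rtimes\Der\mathcal O.
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:exc}, we need only show that $\g$ is standard or exceptional. We argue by induction on $\dim\g$. By Lemma~\ref{lem:torus}, we may assume that $\ft(\g)=0$.

\smallskip\noindent
\textsc{Step 1:} Suppose that $\g$ has a nonzero solvable ideal. Then it has a nonzero elementary ideal $\fa$. If $\dim\fa\geq2$, then $\g$ is standard by Corollary~\ref{cor:solvable}(b). If $\dim\fa=1$, then by induction $\g/\fa$ is a torus, standard or exceptional. We conclude by Theorem~\ref{thm:unip}(b) or Proposition~\ref{prop:overexc}.

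From now on $\g$ has no nonzero solvable ideal, and $I\cong S\otimes\mathcal O$ is a minimal ideal.

\smallskip\noindent
\textsc{Step 2:} Suppose that $I\cong\fsl_2$. Then $\g=I\oplus\mathfrak c$ with $\mathfrak c=C_\g(I)$, and both summands are $p$-ideals because $Z(\g)=0$. If $\mathfrak c=0$, then $\g$ is exceptional.

Otherwise $\mathfrak c$ is not solvable, so $\dim V(\mathfrak c)\geq2$. Give $I$ its usual grading, and put $\mathfrak c$ in degree $0$. The subalgebras $\g_{\geq0}$ and $\g_{\leq0}$ are proper, have zero center, and have dimension greater than $3$. By Lemma~\ref{lem:exc} they are not exceptional, so they are standard. Corollary~\ref{cor:graded}(b) shows that $\g$ is standard.

\smallskip\noindent
\textsc{Step 3:} Now let $I\not\cong\fsl_2$, and let $\n$ be the $p$-closure of $I$. Since $I$ is perfect, $X(\n)=0$ and $\dim V(\n)\geq2$. The derived algebra of an exceptional algebra is $\fsl_2$, so no restricted subalgebra containing $I$ is exceptional.

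Suppose that all the subalgebras $\n+kx$ with $x^{[p]}\in\n$ are proper. By induction they are standard. Given an endotrivial module $M$, replace it by a syzygy so that $M|_{\n}\simeq k$. If $M\simeq\Omega^j\chi$ on $\n+kx$, then restriction to $\n$ gives $j=0$. By Lemma~\ref{lem:normal}(c), $M$ is stably one-dimensional. So $\g$ is standard in this case.

\smallskip\noindent
\textsc{Step 4:} We are left with $\g=\n+kx$, where $x^{[p]}\in\n$. Then $\g/I$ is solvable. The ideal $C_\g(I)$ embeds in this quotient, so it is zero. Hence $\g\subseteq\Der(S\otimes\mathcal O)$ and $\n\subseteq\Der S\otimes\mathcal O$.

Let $\partial$ be the image of $x$ in $\Der\mathcal O$, so that $\partial^p=0$. Since $I$ is minimal, $\mathcal O$ has no proper nonzero $\partial$-stable ideal. It follows that $\ker\partial=k$, and so $\dim\mathcal O\leq p$. If $\mathcal O=k$, then Theorem~\ref{thm:almost} applies.

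Otherwise $\mathcal O=k[x_1]/(x_1^p)$, and $\partial x_1$ is a unit. Let $\fm$ be the maximal ideal of $\mathcal O$, and put
\[
\g_{(i)}=\g\cap(\Der S\otimes\fm^i)\qquad(i\geq0).
\]
This is a filtration as in Section~\ref{sec:filtered}, with $N=1$ and $s=p-1$, and it satisfies condition (i) of Theorem~\ref{thm:filtered}. No element outside $\g_{(0)}$ centralizes $S\otimes\fm^{p-1}$, because $\partial x_1$ is a unit. This is condition (ii). Finally, $\g_{(i)}\supseteq S\otimes\fm^i$ and $\dim S\geq3$, so
\[
D\geq3(p-1)\binom p2\geq2p(p+1),
\]
which is condition (iii). Therefore $\g$ is standard, and the proof is complete.
\end{proof}

\end{document}
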